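\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Classification of generalized BPS magnetic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite energy solutions of the self-dual equation $B=f(|\Phi|)D\Phi$ of the generalized Yang-Mills-Higgs model, with no symmetry assumption. The weight $f$ is required to obey explicit inequalities which involve neither the charge nor the gauge group. They hold for $f=(1+|\Phi|^2)^\beta$ with $-4\le\beta\le2$. For every compact gauge group we construct a bijection between generalized and ordinary Bogomol'nyi-Prasad-Sommerfield (BPS) monopoles which preserves the energy, all spatial symmetries and the number of zero modes. For $SU(2)$, the moduli space of charge $N$ is therefore homeomorphic to the space of based rational maps of degree $N$ modulo a phase. In particular, the unit monopole is unique up to translations, and toroidal and Platonic multimonopoles exist.
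\end{abstract}

\maketitle

\section{Introduction}

Among the topological solitons of classical field theory, BPS magnetic monopoles \cite{PS} are unusually well understood. In the $SU(2)$ theory they exist for every charge $N$ \cite{JT}, and each has $4N$ normalizable zero modes \cite{Wei,Tau}. Donaldson showed that they are classified by rational maps \cite{Don}. Their slow motion is described by a metric on the resulting moduli space \cite{AH}.

Much less is known when the kinetic terms depend on the Higgs field. Casana, Ferreira and da Hora \cite{CFH} found that first-order equations survive if the scalar and gauge terms carry reciprocal weights $f$ and $1/f$. They imposed spherical symmetry and obtained unit monopoles numerically for $f=(1+|\Phi|^2)^\beta$, with $\beta=\pm1,\pm2$. Later work produced analytical profiles \cite{CFHS}, small and hollow monopoles \cite{BMO}, and monopoles in wider classes of Lagrangians \cite{BB}. The first-order equations have also been derived without an \textit{Ansatz} \cite{Atm}. Recently, Silva and Mohammadi \cite{SM} determined all spherically symmetric solutions for power-law weights by a phase-plane analysis.

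The solutions in these papers all come from ordinary differential equations, which leaves the full solution set undetermined. The generalized equation is the Bogomol'nyi equation of a conformally flat metric that depends on the unknown field, and we know of no twistor or Nahm construction for it. For fixed curved metrics, the closest results are an index formula \cite{Kot} and a gluing construction of an open set of solutions \cite{Oli}.

Here we determine the full solution set, for every charge and every compact gauge group, for an explicit class of weights containing all the cases computed in \cite{CFH}. We deform the weight from $1$ to $f$ and carry each monopole along. The main new ingredient is a bound on the inverse of the linearized equation which holds at every solution, with a constant independent of the charge. It prevents solutions from appearing, disappearing or branching during the deformation.

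The paper is arranged as follows. Section \ref{frame} presents the model, the condition on $f$ and the theorem, and checks the condition for the $\beta$ family. Section \ref{res} contains the proof and the consequences for $SU(2)$. Section \ref{end} summarizes the results and their limits.

\section{The theoretical framework}
\label{frame}

Let $G$ be a compact Lie group whose Lie algebra carries an invariant inner product $\langle\cdot,\cdot\rangle$. The model is
\begin{equation}
\mathcal L=-\frac{1}{4f(h)}\langle F_{\mu\nu},F^{\mu\nu}\rangle+\frac{f(h)}{2}\langle D_\mu\Phi,D^\mu\Phi\rangle,\qquad h=|\Phi|,
\end{equation}
where $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and $f$ is a smooth positive function of $h^2$. The case of \cite{CFH}, with $e=1$, is $\mathfrak{su}(2)=\mathbb R^3$ with the cross product.

For a static configuration $c=(A,\Phi)$ on $\mathbb R^3$ with no electric field, put $B_i=\frac12\epsilon_{ijk}F_{jk}$. The energy is
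\begin{equation}
E=\int\frac{|B-fD\Phi|^2}{2f}+\int\langle B_i,D_i\Phi\rangle .
\label{energy}
\end{equation}
The last integrand is the divergence $\partial_i\langle B_i,\Phi\rangle$, so the self-dual equation is
\begin{equation}
B=f(h)D\Phi .
\label{bps}
\end{equation}
The opposite sign follows from $\Phi\to-\Phi$. An \textit{$f$-monopole} is a smooth finite energy solution of (\ref{bps}) with $h\to1$ as $|x|\to\infty$. Those with $f\equiv1$ are called \textit{ordinary}. Gauge transformations and Euclidean isometries act on $f$-monopoles, provided that orientation reversal is accompanied by $\Phi\to-\Phi$.

Pulling back the fields by a dilation multiplies $f$ by an arbitrary positive constant and preserves $E$. We therefore normalize $f(1)=1$. This does not change
\begin{equation}
\ell(h)=f'(h)/f(h).
\end{equation}
We call $f$ \textit{admissible} if there is a function $\kappa\in C^1[0,1]$ with $\kappa(0)=0$ such that, on $[0,1]$,
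\begin{equation}
\frac{\kappa}{h}>\frac23\ell^2,\qquad
\kappa'>\frac12\kappa^2+\ell\kappa+\frac23\ell^2,\qquad
\kappa'>\frac12\kappa^2+\frac32\ell\kappa+\frac16\ell^2 .
\label{adm}
\end{equation}
At $h=0$ we read $\kappa/h$ as $\kappa'(0)$. By approximating $\kappa'$ uniformly with even polynomials, we may take $\kappa$ to be an odd polynomial.

The second inequality gives $\kappa'>0$, since its right side is a nonnegative quadratic form. Thus all three left sides are positive and linear in $(\ell,\kappa)$, while the right sides are quadratic. If (\ref{adm}) holds with margin $\delta>0$, it follows that
\begin{equation}
(t\ell,t\kappa)\ \text{satisfies (\ref{adm}) with margin}\ \delta t^2,\qquad 0<t\le1 .
\label{margin}
\end{equation}

A \textit{zero mode} of a monopole is a square integrable solution $v=(a,\phi)$ of the linearization of (\ref{bps}) in the background gauge $D_ia_i+[\Phi,\phi]=0$. We denote the space of zero modes by $\mathcal N_c$ and give it the $L^2$ norm.

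\medskip\noindent\textbf{Theorem.} \textit{Let $G$ be compact and let $f$ be admissible, with $f(1)=1$. There is a bijection $\Theta$ from the ordinary monopoles onto the $f$-monopoles with the following properties.}

\textit{(A) It preserves the energy and commutes with all gauge transformations and Euclidean isometries. The difference $\Theta(c)-c$ tends to zero at infinity and is square integrable, together with all its covariant derivatives.}

\textit{(B) On each energy level, $\Theta$ is a homeomorphism for the topology of smooth convergence on compact sets. Hence it induces a homeomorphism of the quotients by gauge transformations.}

\textit{(C) Its differential induces an isomorphism $\mathcal N_c\to\mathcal N_{\Theta(c)}$. This map and its inverse are bounded in terms of $f$, $G$ and $E$ only. Every zero mode is tangent to a curve of finite energy solutions.}
\medskip

We now check admissibility for the family of \cite{CFH},
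\begin{equation}
f\propto(1+h^2)^\beta,\qquad \ell=\frac{2\beta h}{1+h^2},\qquad -4\le\beta\le2 .
\label{family}
\end{equation}
For $\beta=0$ take $\kappa=h$. By (\ref{margin}), it remains to treat the two endpoints. Put $u=h^2$, $\eta=\operatorname{sign}\beta$ and $\kappa=z(u)|\ell|$. Then (\ref{adm}) becomes, for $0\le u\le1$,
\begin{align}
3(1+u)z&>4|\beta|u,\notag\\
3(1-u)z+6u(1+u)z_u&>|\beta|u\,(3z^2+6\eta z+4),\label{z}\\
3(1-u)z+6u(1+u)z_u&>|\beta|u\,(3z^2+9\eta z+1).\notag
\end{align}
For $\beta=2$ take $z=(1+8u)/(7-6u)$. After clearing denominators, the three differences are
\begin{equation}
3-29u+72u^2,\qquad 21+19u+54u^2+48u^3,\qquad 21+u\,(271-750u+552u^2).
\end{equation}
Both quadratics have negative discriminant, so all three differences are positive.

For $\beta=-4$ take $z=9/(8-6u)$. The third inequality in (\ref{z}) follows from the second. The first two differences are
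\begin{equation}
27-101u+96u^2,\qquad (216-322u+150u^2)+576u^2(1-u),
\end{equation}
and again both quadratics have negative discriminant. Thus (\ref{family}) is admissible.

A simple general criterion is $\max_{[0,1]}|\ell|\le m$ for some $0<m<4/3$. Indeed, $\kappa=9m^2h/(8-6mh)$ obeys $\kappa/h\ge\frac98m^2$ and $\kappa'=\frac12(\kappa+\frac32m)^2$, which imply (\ref{adm}). By rescaling $\Phi$, the classification therefore holds for \textit{any} smooth positive weight, with boundary condition $h\to\nu$, whenever
\begin{equation}
\nu\max_{[0,\nu]}|f'/f|<4/3 .
\label{vev}
\end{equation}

\section{Analytical results}
\label{res}

We join the two models by the weights $f_t=f^t$, $0\le t\le1$, and write
\begin{equation}
\mathcal F(t,c)=B-f_t(h)D\Phi,\qquad \lambda=t\ell(h),\qquad \mu=t\kappa(h).
\end{equation}
In this section, a \textit{solution} is a finite energy zero of $\mathcal F(t,\cdot)$ of class $H^4_{\rm loc}\subset C^2$ with $h\to1$. Constants $C$ depend only on $f$, $G$ and the number of derivatives involved. Constants $C_E$ may also depend on the energy.

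On Lie algebra valued fields, $\curl$ and $\dv$ are covariant. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product. The norm of the Sobolev space $H^s$ at $c$ is given by $\|v\|_{s,c}^2=\sum_{j\le s}\|D^jv\|^2$. By Kato's inequality $|\nabla|v||\le|Dv|$, the Sobolev embeddings hold for these norms with constants independent of $c$.

\subsection{Bounds valid for all solutions}

We use two standard theorems. The first is Uhlenbeck's \cite{Uhl}: on a ball, a connection with sufficiently small $\|F\|_{L^4}$ has a gauge in which $\partial_iA_i=0$ and $\|A\|_{W^{1,4}}\le{\rm const}\,\|F\|_{L^4}$. The second is the Liouville theorem \cite{Mos}: a bounded weak solution on $\mathbb R^3$ of $\partial_i(\gamma\,\partial_i\psi)=0$, with $\gamma$ between two positive constants, is constant.

\medskip\noindent\textbf{Lemma 1.} \textit{Every solution has $h\le1$. On every ball of a fixed small radius there is a gauge in which $A$ and $\Phi$ are smooth, with all derivatives bounded by constants $C$. Moreover, for all $s$ and all functions $\psi\in L^6$ with $\nabla\psi\in L^2$,}
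\begin{equation}
\|(1-h^2)\psi\|\le CE\|\nabla\psi\|,\qquad
\|\psi D\Phi\|\le C\|\nabla\psi\|,\qquad
\|D\Phi\|_{s,c}\le CE^{1/2}.
\label{hardy}
\end{equation}

\noindent\textit{Proof.} The Bianchi identity gives
\begin{equation}
D_i(f_tD_i\Phi)=0 .
\label{bianchi}
\end{equation}
Hence $U=\int_h^1f_t(r)\,r\,dr$ satisfies
\begin{equation}
-\Delta U=f_t|D\Phi|^2=:\varepsilon,\qquad \int\varepsilon=E .
\label{U}
\end{equation}
Since $U\to0$ at infinity, the maximum principle gives $U\ge0$. Thus $h\le1$, $U\le C$ and $1-h^2\le CU$.

A superharmonic function that vanishes at infinity is the Newtonian potential of its source, so $U=\varepsilon*(4\pi|x|)^{-1}$. Minkowski's inequality and Hardy's inequality $\|\psi/|x-x_0|\,\|\le2\|\nabla\psi\|$ then give the first bound in (\ref{hardy}). The second follows by density from
\begin{equation}
\int\frac{\varepsilon\psi^2}{1+U}=\int\nabla U\cdot\nabla\frac{\psi^2}{1+U}\le\int|\nabla\psi|^2,\qquad\psi\in C_c^\infty .
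\end{equation}

Next we show that $|D\Phi|\le C$. Otherwise there are solutions $c_n$, with parameters $t_n\to t$, and points $x_n$ such that $|D\Phi_n|(x_n)\to\infty$. Let $x_n'$ maximize $(1-|x-x_n|)|D\Phi_n|$ on the unit ball about $x_n$. Put $R_n=|D\Phi_n|(x_n')$ and pull back by $x\mapsto x_n'+x/R_n$. On balls whose radii tend to infinity, the new fields obey (\ref{bianchi}) and
\begin{equation}
|\Phi_n|\le1,\qquad |D\Phi_n|\le2,\qquad |D\Phi_n|(0)=1,\qquad |F_n|\le C/R_n\to0 .
\end{equation}
On any fixed ball, Uhlenbeck's gauge gives $A_n\to0$ in $W^{1,4}\subset C^0$. Equation (\ref{bianchi}) then bounds $\Delta\Phi_n$, so a subsequence of $\Phi_n$ converges in $C^1$ in the interior. These limits obey uniform interior $W^{2,4}$ bounds. Letting the ball grow, we obtain a bounded entire solution of $\partial_i(f_t(|\Phi|)\partial_i\Phi)=0$ with $|\nabla\Phi|(0)=1$. This contradicts the Liouville theorem, applied to each component.

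Consequently $|F|\le C$, and Uhlenbeck's gauge exists on all balls of a fixed radius. There, (\ref{bianchi}) is elliptic for $\Phi$, while $\mathcal F=0$ and $\partial_iA_i=0$ are elliptic for $A$. Alternating the interior $W^{j,4}$ estimates for the two systems bounds all derivatives.

Finally, $D\Phi$ solves the linear elliptic system
\begin{equation}
\curl D\Phi=f_t[D\Phi,\Phi],\qquad \dv D\Phi=-\lambda\,\partial_ih\,D_i\Phi,
\end{equation}
whose coefficients are now bounded with all their derivatives. Summing the interior $L^2$ estimates over a cover of bounded multiplicity gives the last bound in (\ref{hardy}). \hfill$\square$

\subsection{The linearized equation}

The derivative of $\mathcal F$ with respect to $c$ is
\begin{equation}
L(a,\phi)=\curl a+f_t[\Phi,a]-f_tD\phi-f_t\frac{\lambda}{h}\langle\Phi,\phi\rangle D\Phi .
\end{equation}
The function $\lambda/h$ is smooth in $\Phi$. The formal adjoint, acting on a one-form $b$, is $L^*b=(P,f_tQ)$, where
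\begin{align}
P&=\curl b-M,& M&=f_t[\Phi,b],\notag\\
Q&=\dv b-T,& T&=\frac{\lambda}{h}\bigl(\langle b_i,D_i\Phi\rangle\Phi-\langle\Phi,D_i\Phi\rangle b_i\bigr).
\label{adj}
\end{align}
Let $\mathcal K$ be the Hilbert space of one-forms $b\in L^6$ for which
\begin{equation}
\|b\|_{\mathcal K}^2=\|Db\|^2+\|[\Phi,b]\|^2
\end{equation}
is finite. Cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathcal K$. By (\ref{hardy}), the operators $L^*:\mathcal K\to L^2$ and $L:L^2\to\mathcal K^*$ have norm at most $C$.

For $t=0$ the next lemma is the usual Weitzenb\"ock argument \cite{Wei,Tau}. For $t>0$ there are terms of the wrong sign, and we absorb them with a weighted identity. Keeping the trace-free part of $Db$ separate is the idea behind refined Kato inequalities \cite{CGH}.

\medskip\noindent\textbf{Lemma 2.} \textit{If $f$ is admissible, then at every solution}
\begin{equation}
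\|b\|_{\mathcal K}\le C\|L^*b\|\qquad\text{for all } b\in\mathcal K .
\label{coercive}
\end{equation}

\noindent\textit{Proof.} Take $b\in C_c^\infty$. Write $d=\dv b$, $w=\curl b$ and
\begin{equation}
D_ib_j=S_{ij}+\tfrac13\delta_{ij}d+\tfrac12\epsilon_{ijk}w_k,
\end{equation}
with $S$ symmetric and trace free. Define
\begin{gather}
J_i=\langle b_j,D_jb_i\rangle-\langle b_i,d\rangle+\epsilon_{ijk}\langle b_j,M_k\rangle,\notag\\
\sigma=\partial_ih\,\langle b_j,S_{ij}\rangle,\qquad
\tau=\partial_ih\,\langle b_i,d\rangle,\qquad
\omega(X)=\epsilon_{ijk}\,\partial_ih\,\langle b_j,X_k\rangle .
\end{gather}
In $\partial_iJ_i$, the commutator of derivatives contributes $-\epsilon_{ijk}\langle b_j,[B_i,b_k]\rangle$. It cancels the term containing $B$ that comes from $D_i(f_t\Phi)=B_i+\lambda\,\partial_ih\,f_t\Phi$. What remains is
\begin{align}
\partial_iJ_i&=|S|^2-\tfrac23|d|^2-\tfrac12|w|^2+2\langle w,M\rangle+\lambda\omega(M)\label{J}\\
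&=|Db|^2+|M|^2-|d|^2-|P|^2+\lambda\omega(M).\notag
\end{align}
Put $\Xi=t\,\||D\Phi|\,b\|$. Integrate the second line and use $d=T+Q$ and $\|T\|\le C\Xi$. This gives
\begin{equation}
\|b\|_{\mathcal K}\le C(\|L^*b\|+\Xi).
\label{first}
\end{equation}
It remains to bound $\Xi$.

Set $p=|\nabla h|$ and $q^2=|D\Phi|^2-p^2$, so that $q$ is the norm of the part of $D\Phi$ orthogonal to $\Phi$. Equation (\ref{U}) is equivalent to $\Delta h=q^2/h-\lambda p^2$. We therefore have
\begin{align}
\partial_i(\mu\,\partial_ih)&=(\mu'-\lambda\mu)p^2+\frac{\mu}{h}q^2,\notag\\
\partial_ih\,J_i&=\sigma-\tfrac23\tau-\tfrac12\omega(w)+\omega(M),\label{three}\\
\partial_ih\,\partial_i|b|^2&=2\sigma+\tfrac23\tau+\omega(w).\notag
\end{align}
Zeros of $\Phi$ cause no difficulty. Below, $\nabla h$ enters the current only through $\mu\nabla h=(\mu/h)\langle\Phi,D\Phi\rangle$, which is $C^1$. At a zero of $\Phi$, the formulas hold with $\nabla h$ replaced by $0$.

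Choose $\rho(h)>0$ with $\rho'=\mu\rho$ and $\rho(0)=1$, and let
\begin{equation}
I=\rho^{-1}\partial_i\bigl[\rho\,(J_i+\mu|b|^2\partial_ih)\bigr],\qquad\text{so that}\quad\int\rho I=0 .
\end{equation}
When we insert (\ref{J}) and (\ref{three}), the terms in $\tau$ cancel:
\begin{align}
I={}&|S|^2+3\mu\sigma-\tfrac23|d|^2-\tfrac12|w|^2+2\langle w,M\rangle+(\lambda+\mu)\omega(M)+\tfrac12\mu\,\omega(w)\notag\\
&+\Bigl[(\mu'-\lambda\mu+\mu^2)p^2+\frac{\mu}{h}q^2\Bigr]|b|^2 .
\end{align}
Let $I_0$ be this expression with $w$ replaced by $M$ and $d$ by $T$. Then
\begin{equation}
|I-I_0|\le C\,|L^*b|\,\bigl(|L^*b|+|M|+t|D\Phi||b|\bigr).
\label{err}
\end{equation}

At a given point, take the third axis along $\nabla h$ and put $|b_\perp|^2=|b_1|^2+|b_2|^2$. The symmetric trace-free part of $\delta_{i3}b_j$ has squared norm $\frac12|b_\perp|^2+\frac23|b_3|^2$. Also $|\omega(M)|\le p|b_\perp||M|$. Completing squares gives
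\begin{align}
|S|^2+3\mu\sigma&\ge-\mu^2p^2\bigl(\tfrac98|b_\perp|^2+\tfrac32|b_3|^2\bigr),\\
\tfrac32|M|^2+(\lambda+\tfrac32\mu)\,\omega(M)&\ge-\tfrac16(\lambda+\tfrac32\mu)^2p^2|b_\perp|^2 .
\end{align}
The components of the $b_i$ along $\Phi$ cancel in $T$. The two remaining terms of $T$ are orthogonal, so
\begin{equation}
|T|^2\le\lambda^2\bigl(q^2|b|^2+p^2|b_3|^2\bigr).
\end{equation}
Together these bounds yield
\begin{align}
I_0\ge{}&\Bigl(\frac{\mu}{h}-\frac23\lambda^2\Bigr)q^2|b|^2
+\Bigl(\mu'-\frac12\mu^2-\lambda\mu-\frac23\lambda^2\Bigr)p^2|b_3|^2\notag\\
&+\Bigl(\mu'-\frac12\mu^2-\frac32\lambda\mu-\frac16\lambda^2\Bigr)p^2|b_\perp|^2 .
\end{align}
By (\ref{margin}), $I_0\ge\delta t^2|D\Phi|^2|b|^2$. Now $\int\rho I=0$, (\ref{err}) and (\ref{first}) imply
\begin{equation}
\Xi^2\le C\|L^*b\|\,(\|L^*b\|+\Xi).
\end{equation}
Hence $\Xi\le C\|L^*b\|$, and (\ref{first}) gives (\ref{coercive}). \hfill$\square$
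\medskip

Infinitesimal gauge transformations have the form $\Gamma\xi=(D\xi,[\Phi,\xi])$. At a solution $L\Gamma=0$, and the background gauge is $\Gamma^*v=0$. In the variables $a$ and $\varphi=f_t\phi$, the principal part of $(L,\Gamma^*)$ is the elliptic operator $(\nabla\times a-\nabla\varphi,\,-\nabla\cdot a)$. Summing interior estimates in the gauges of Lemma 1, we obtain, for $v\in L^2$ and $s\ge1$,
\begin{equation}
\|v\|_{s,c}\le C\bigl(\|v\|+\|Lv\|_{s-1,c}+\|\Gamma^*v\|_{s-1,c}\bigr).
\label{elliptic}
\end{equation}

By Lemma 2 and the Lax-Milgram theorem, $LL^*:\mathcal K\to\mathcal K^*$ is invertible. Set
\begin{equation}
\mathcal R=L^*(LL^*)^{-1}.
\end{equation}
For $y\in\mathcal K^*$, the field $\mathcal Ry$ is the solution of $Lv=y$ with least $L^2$ norm. It satisfies $\Gamma^*\mathcal Ry=0$ and $\|\mathcal Ry\|\le C\|y\|_{\mathcal K^*}$. By (\ref{elliptic}),
\begin{equation}
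\|\mathcal Ry\|_{s,c}\le C\bigl(\|y\|_{\mathcal K^*}+\|y\|_{s-1,c}\bigr).
\label{right}
\end{equation}

\subsection{The deformation}

A curve of solutions $c(t)$ must obey $L\dot c=y$, where from now on
\begin{equation}
y=-\partial_t\mathcal F=f_t\,(\ln f)\,D\Phi .
\end{equation}
As in the method of continuity, we choose the velocity of least norm:
\begin{equation}
\dot c=V(t,c):=\mathcal Ry .
\label{flow}
\end{equation}
Because $f(1)=1$, we have $|y|\le C(1-h^2)|D\Phi|$. Lemma 1 then gives $\|y\|_{\mathcal K^*}\le CE^{3/2}$ and $\|y\|_{s-1,c}\le CE^{1/2}$. Hence, for every $s$ and $j$,
\begin{equation}
\|V\|_{s,c}\le C\,(E^{1/2}+E^{3/2}),\qquad \sup|D^jV|\le C_E .
\label{speed}
\end{equation}
These bounds hold however far apart the monopole cores are.

\medskip\noindent\textbf{Lemma 3.} \textit{Let $c_0=(A^0,\Phi^0)$ be a smooth solution for some $t_0\in[0,1]$, let $s\ge4$, and let $X=c_0+H^s$. Then}
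\begin{equation}
Z=\{(t,c)\in[0,1]\times X:\ \mathcal F(t,c)=0\}
\end{equation}
\textit{is a Hilbert manifold with boundary. Its points are solutions with the same energy as $c_0$. Every integral curve of (\ref{flow}) in $Z$ extends to all of $[0,1]$, and the flow gives diffeomorphisms between the slices $Z_t$.}
\medskip

\noindent\textit{Proof.} The spaces $H^s$ and $\mathcal K$ are the same at all points $c=c_0+(a,\phi)$ of $X$, with equivalent norms. Every such point has finite energy and $h\to1$. The last integral in (\ref{energy}) is continuous on $X$ and unchanged by compactly supported variations, so it is constant on $X$. This proves the claim about the energy.

We first show that $\mathcal F$ is a smooth map into $Y=H^{s-1}\cap\mathcal K^*$. Smoothness into $H^{s-1}$ follows from Lemma 1 and the Sobolev product and composition rules. For $\mathcal K^*$, write
\begin{equation}
\mathcal F=(B-D\Phi)+(1-h^2)\,\chi(t,h^2)\,D\Phi,
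\label{split}
\end{equation}
with $\chi$ smooth. The first term has three parts.
\begin{itemize}
\item Its value at $c_0$ is bounded by $C(1-|\Phi^0|^2)|D^0\Phi^0|$, and so lies in $\mathcal K^*$ by (\ref{hardy}).
\item Its linear part, $\curl^0a+[\Phi^0,a]-D^0\phi$, is bounded from $L^2$ to $\mathcal K^*$.
\item Its quadratic part is bounded into $L^{6/5}\subset\mathcal K^*$.
\end{itemize}
In the second term of (\ref{split}), $\chi D\Phi$ is smooth into $L^2$. The factor $1-h^2$ is the sum of $1-|\Phi^0|^2$ and a polynomial map into $L^3$. Multiplication by either summand sends $L^2$ boundedly into $\mathcal K^*$. Thus $\mathcal F$ is smooth.

By (\ref{right}), $L:H^s\to Y$ is onto at every point of $Z$. The implicit function theorem shows that $Z$ is a manifold, that $t$ is a submersion on it, and that $T_cZ_t=\ker L\cap H^s$. The vector $(1,V)$ is tangent to $Z$.

Next we show that $V$ is smooth. In (\ref{adj}), each term of $L^*b$ is of one of two kinds. It is either an $L^\infty$ coefficient times one of $D^0b$, $[\Phi^0,b]$, $D^0\Phi^0\otimes b$, or an $L^3$ coefficient times $b$. The coefficients depend smoothly on $(t,c)$ in those spaces. Hence $L^*:\mathcal K\to L^2$ is a smooth family, and $V:Z\to L^2$ is smooth.

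To pass to $H^s$, consider the smooth family of operators
\begin{equation}
\Lambda:H^s\to L^2\oplus H^{s-1}\oplus H^{s-1},\qquad \Lambda v=(v,Lv,\Gamma^*v).
\end{equation}
It is bounded below on $Z$ by (\ref{elliptic}). With $\dagger$ denoting the Hilbert space adjoint,
\begin{equation}
V=(\Lambda^\dagger\Lambda)^{-1}\Lambda^\dagger(V,y,0),
\end{equation}
so $V:Z\to H^s$ is smooth.

At the base point $c_0$, the first derivatives of $y$, $L^*$ and $\Lambda$ are bounded using only Lemma 1 and the Sobolev inequalities. The two inverses are bounded by (\ref{coercive}) and (\ref{elliptic}). Since any smooth solution can serve as base point, we get
\begin{equation}
\|dV(v)\|_{s,c}\le C_E\|v\|_{s,c},\qquad v\in T_cZ_t,
\label{dV}
\end{equation}
at every smooth solution.

Integral curves therefore exist locally and are unique. Along one of them, for a fixed field $v$, the derivative $\partial_tD^jv$ is a sum of brackets of $D^i\dot A$ with $D^{j-1-i}v$. By (\ref{speed}) and Gronwall's inequality,
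\begin{equation}
\|v\|_{s,c(t)}\le C_E\|v\|_{s,c(t')}
\label{norms}
\end{equation}
for any two times on the curve. Using (\ref{speed}) again, the curve is Lipschitz in $X$. It thus has a limit in the closed set $Z$ at each end of its interval of existence, and can be continued from there until it covers $[0,1]$. \hfill$\square$

\subsection{Proof of the theorem}

For an ordinary monopole $c$, let $\Theta(c)$ be the value at $t=1$ of the integral curve that starts from $c$ at $t=0$. By uniqueness, the curve does not depend on $s$, so it consists of smooth fields. The velocity $V(t,c)$ does not depend on the base point of $X$. Lemma 3 also applies to any $f$-monopole, with $t_0=1$. The backward flow is therefore defined on all $f$-monopoles and is the inverse of $\Theta$.

\textit{Part (A).} The energy is preserved by Lemma 3. The difference $\Theta(c)-c$ lies in every $H^s$, and so tends to zero at infinity. Gauge transformations and Euclidean isometries preserve the equation $Lv=y$ and the $L^2$ norm. They therefore preserve its least-norm solution $V$, and commute with the flow.

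\textit{Part (B).} Let $c_n\to c$ smoothly on compact sets, where all are ordinary monopoles of the same energy. Let $c_n(t)$ be the integral curves. The derivative $\partial^jV$ is a polynomial in the $D^iV$ with $i\le j$ and the $\partial^iA$ with $i<j$. By (\ref{speed}) and induction on $j$, all spatial derivatives of $c_n(t)$ and $\dot c_n(t)$ are bounded on compact sets, uniformly in $n$ and $t$.

Any subsequence thus has a further subsequence converging smoothly on compact sets, uniformly in $t$, to a family $\tilde c(t)$. By (\ref{speed}), (\ref{norms}) and Fatou's lemma, $\tilde c(t)$ is a Lipschitz curve in the manifold $Z$ based at $c$.

Fix $t$ and write $V(t,c_n(t))=L_n^*b_n$. The $\mathcal K$ norms of $b_n$ at $c_n(t)$ are bounded. Any weak $H^1_{\rm loc}$ limit $b$ therefore belongs to the space $\mathcal K$ of $\tilde c(t)$. It satisfies $(L^*b,L^*b')=(y,b')$ for all $b'\in C_c^\infty$, which determines it by Lemma 2. Hence $V(t,c_n(t))\to V(t,\tilde c(t))$ as distributions. Dominated convergence gives
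\begin{equation}
\tilde c(t)=c+\int_0^tV(t',\tilde c(t'))\,dt'.
\end{equation}
So $\tilde c$ is the integral curve through $c$, and $\Theta(c_n)\to\Theta(c)$. The same argument applies to the backward flow.

\textit{Part (C).} At a smooth solution, let $\mathcal O_c$ be the $H^s$ closure of $\Gamma(C_c^\infty)$. We claim that there is an $L^2$-orthogonal decomposition
\begin{equation}
T_cZ_t=\mathcal N_c\oplus\mathcal O_c .
\label{hodge}
\end{equation}
By (\ref{elliptic}), $\|v\|_{s,c}\le C\|v\|$ on $\mathcal N_c$. Both summands therefore lie in $T_cZ_t$, and they are orthogonal by the gauge condition.

Given $v\in T_cZ_t$, project it onto the $L^2$ closure of $\Gamma(C_c^\infty)$. By the Sobolev inequality, the projection has the form $\Gamma\xi$ with $\xi\in L^6$. Then $v-\Gamma\xi\in\mathcal N_c$, and so $\Gamma\xi\in H^s$. Let $\zeta_R(x)=\zeta(x/R)$ be a standard cutoff. Its derivatives are bounded in $L^3$ and $L^\infty$, and their supports escape to infinity. Therefore
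\begin{equation}
\Gamma(\zeta_R\xi)=\zeta_R\Gamma\xi+(\xi\nabla\zeta_R,0)\longrightarrow\Gamma\xi\quad\text{in } H^s .
\end{equation}
Mollifying $\zeta_R\xi$ shows that $\Gamma\xi\in\mathcal O_c$, which proves (\ref{hodge}). In particular, every zero mode is tangent to a curve in $Z_t$.

By gauge equivariance, the isomorphism $d\Theta$ sends $\Gamma_c\xi$ to $\Gamma_{\Theta(c)}\xi$ for $\xi\in C_c^\infty$. It thus maps $\mathcal O_c$ onto $\mathcal O_{\Theta(c)}$. If $\Pi$ denotes the projection on zero modes in (\ref{hodge}), then $\Pi\,d\Theta:\mathcal N_c\to\mathcal N_{\Theta(c)}$ is an isomorphism with inverse $\Pi\,d\Theta^{-1}$. By (\ref{dV}), (\ref{norms}) and Gronwall's inequality,
\begin{equation}
\|\Pi\,d\Theta\,v\|\le\|d\Theta\,v\|_{s,c}\le C_E\|v\|_{s,c}\le C_E\|v\|,\qquad v\in\mathcal N_c .
\end{equation}
The inverse is bounded in the same way. \hfill$\square$

\subsection{The $SU(2)$ monopoles}

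We recall the facts about ordinary $SU(2)$ monopoles to which the theorem will be applied. Their energy is $4\pi N$, where the charge $N$ is the absolute value of the degree of $\Phi/h$ at infinity \cite{JT}. Each monopole of charge $N\ge1$ has exactly $4N$ zero modes \cite{Wei,Tau}. The space of gauge classes of charge $N$ is homeomorphic to ${\rm Rat}_N/U(1)$ \cite{Don,AH}. Here ${\rm Rat}_N$ is the space of complex rational functions of degree $N$ that vanish at infinity, and $U(1)$ acts by multiplication. For $N=1$ the classes are the translates of the Prasad-Sommerfield solution.

There are axially symmetric monopoles of every charge \cite{axial}, which are toroidal for $N\ge2$. There are also Platonic ones \cite{plat}: a tetrahedral monopole with $N=3$, a cubic one with $N=4$, an octahedral one with $N=5$ and a dodecahedral one with $N=7$. Below we use these names to refer to the symmetry groups.

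By part (A), $\Theta$ preserves the degree of the Higgs field and the symmetry group of each gauge class. We obtain the following.

\medskip\noindent\textbf{Corollary.} \textit{Let $G=SU(2)$ and let $f$ be admissible, for instance $f=(1+h^2)^\beta$ with $-4\le\beta\le2$.}

\textit{(i) For every $N\ge1$, the space of all gauge classes of $f$-monopoles of charge $N$ is homeomorphic to the connected $(4N-1)$-dimensional manifold ${\rm Rat}_N/U(1)$. Each such monopole has energy $4\pi N$ and exactly $4N$ zero modes.}

\textit{(ii) Up to translations and gauge transformations there is exactly one $f$-monopole of unit charge, and it is spherically symmetric.}

\textit{(iii) In each charge, $f$-monopoles and ordinary monopoles have the same symmetry groups. In particular, there are axially symmetric $f$-monopoles of every charge, and Platonic ones of charges $3$, $4$, $5$ and $7$.}
\medskip

The monopole in (ii) has the form assumed in \cite{CFH}. Indeed, the Prasad-Sommerfield fields are invariant under simultaneous rotations of space and isospace, and under inversion combined with $\Phi\to-\Phi$. Their image under $\Theta$ has the same invariances, which force
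\begin{equation}
\Phi^a=\frac{x^a}{r}H(r),\qquad A_i^a=\epsilon_{iak}\frac{x_k}{r^2}\,\bigl(W(r)-1\bigr).
\end{equation}
So the solutions found there numerically do exist, and they exhaust the self-dual sector of unit charge.

Part (C) also bears on slow motion. The kinetic energy of a variation $(a,\phi)$ is $\frac12\int(f^{-1}|a|^2+f|\phi|^2)$, minimized over gauge directions. On zero modes it is comparable to the squared $L^2$ norm. At fixed charge, the kinetic metric of the generalized model is therefore uniformly equivalent, through $\Theta$, to the ordinary one on the whole moduli space.

\section{Ending comments}
\label{end}

We have shown that an admissible weight changes the fields of BPS monopoles, while leaving intact the topology of their moduli spaces, their symmetries and their number of zero modes. The proof uses no \textit{Ansatz}. It rests on the estimate (\ref{coercive}), which is uniform in the charge. It covers all the models computed in \cite{CFH}, and every smooth positive weight when the vacuum value obeys (\ref{vev}). Since the gauge group is arbitrary, the classification of ordinary monopoles of higher rank by rational maps into flag manifolds \cite{Jar} carries over as well.

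Condition (\ref{adm}) is sufficient, and we do not claim that it, or the interval $-4\le\beta\le2$, is optimal. It enters the proof only in Lemma 2. We do not know whether the classification can fail for other smooth positive weights. Weights that vanish or diverge at $\Phi=0$ lie outside our setting. Some of them admit continuous families of spherically symmetric solutions that are not smooth at the origin \cite{SM}, so a different answer should be expected there.

\begin{thebibliography}{99}
\bibitem{PS} M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. \textbf{35}, 760 (1975); E. B. Bogomol'nyi, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
\bibitem{JT} A. Jaffe and C. Taubes, \textit{Vortices and Monopoles} (Birkh\"auser, 1980).
\bibitem{Wei} E. J. Weinberg, Phys. Rev. D \textbf{20}, 936 (1979).
\bibitem{Tau} C. H. Taubes, Commun. Math. Phys. \textbf{91}, 235 (1983).
\bibitem{Don} S. K. Donaldson, Commun. Math. Phys. \textbf{96}, 387 (1984).
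\bibitem{AH} M. F. Atiyah and N. J. Hitchin, \textit{The Geometry and Dynamics of Magnetic Monopoles} (Princeton University Press, 1988).
\bibitem{CFH} R. Casana, M. M. Ferreira Jr. and E. da Hora, Phys. Rev. D \textbf{86}, 085034 (2012), arXiv:1210.3382.
\bibitem{CFHS} R. Casana, M. M. Ferreira Jr., E. da Hora and C. dos Santos, arXiv:1304.3382.
\bibitem{BMO} D. Bazeia, M. A. Marques and G. J. Olmo, arXiv:1807.01299.
\bibitem{BB} P. Bene\v{s} and F. Blaschke, arXiv:2303.15602.
\bibitem{Atm} A. N. Atmaja, arXiv:2002.09123.
\bibitem{SM} F. R. Silva and A. Mohammadi, arXiv:2604.20584.
\bibitem{Kot} C. Kottke, arXiv:1310.2974.
\bibitem{Oli} G. Oliveira, arXiv:1412.2252.
\bibitem{Uhl} K. Uhlenbeck, Commun. Math. Phys. \textbf{83}, 31 (1982); K. Wehrheim, \textit{Uhlenbeck Compactness} (European Mathematical Society, 2004).
\bibitem{Mos} J. Moser, Commun. Pure Appl. Math. \textbf{14}, 577 (1961).
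\bibitem{CGH} D. M. J. Calderbank, P. Gauduchon and M. Herzlich, J. Funct. Anal. \textbf{173}, 214 (2000).
\bibitem{axial} R. S. Ward, Commun. Math. Phys. \textbf{79}, 317 (1981); M. K. Prasad and P. Rossi, Phys. Rev. Lett. \textbf{46}, 806 (1981); N. J. Hitchin, Commun. Math. Phys. \textbf{89}, 145 (1983).
\bibitem{plat} N. J. Hitchin, N. S. Manton and M. K. Murray, Nonlinearity \textbf{8}, 661 (1995); C. J. Houghton and P. M. Sutcliffe, Nonlinearity \textbf{9}, 385 (1996).
\bibitem{Jar} S. Jarvis, Proc. London Math. Soc. \textbf{77}, 170 and 193 (1998).
\end{thebibliography}

\end{document}
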